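\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the classification of surfaces\\ close to the Severi lines in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a minimal surface of general type and maximal Albanese dimension with $K_X^2<\frac92\chi(\O_X)$. In odd characteristic Conti proved that $K_X^2-4\chi(\O_X)$ is either equal to $4(q-2)$ or at least $8(q-2)$, and described the surfaces attaining these two values. We give a short proof of these results. It applies the inequalities of Clifford and Castelnuovo on a single \'etale cover of $X$, and uses no slope inequalities, bounds for automorphism groups or fundamental groups. The inequality $K_X^2\geq4\chi(\O_X)+4(q-2)$ and its equality case are obtained in characteristic two as well, where they were known under an additional hypothesis.
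\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

Let $k$ be an algebraically closed field of characteristic $p\geq0$, and let $X$ be a minimal surface of general type over $k$ with maximal Albanese dimension, so that the image of $X$ in $\Alb(X)$ is a surface. Put $q=q(X)=\dim\Alb(X)$ and $q'(X)=h^1(\O_X)$. One has $q'(X)\geq q$, with equality exactly when the Picard scheme is reduced.

Our subject is the small values of
\[
\Delta(X)=K_X^2-4\chi(\O_X).
\]
The Severi inequality $\Delta(X)\geq0$ is due to Pardini \cite{pardini} for $p=0$ and to Yuan and Zhang \cite{yz} in general. Surfaces with $\Delta(X)=0$ were determined in \cite{bps16} and \cite{lz} for $p=0$, and by Gu, Sun and Zhou \cite{gsz} for all $p$. For complex surfaces with $K_X^2<\frac92\chi(\O_X)$, Lu and Zuo \cite{lz} showed that $\Delta(X)\geq4(q-2)$ and characterized equality. Conti \cite{conti0} refined their description and found a gap between $4(q-2)$ and $8(q-2)$. In \cite{conti} he carried these results over to odd characteristic. The recent papers \cite{dl,dll} concern complex surfaces beyond this range, and the second one takes the theorem of Lu and Zuo as an input.

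Here we give a simpler proof of the results of \cite{conti}. As in \cite{lz} and \cite{conti}, the first step is to exhibit $X$ as a double cover.

\begin{theorem}[cf. \cite{conti} Theorem 1.1]
\label{thm_factor}
Let $X$ be a minimal surface of general type with maximal Albanese dimension and $K_X^2<\frac92\chi(\O_X)$, in any characteristic. Then its Albanese morphism factors through a rational map $X\dashrightarrow Y$ of degree two, where $Y$ is a smooth minimal surface with
\begin{equation}
\label{eq_small}
2K_Y^2<K_X^2.
\end{equation}
\end{theorem}

Inequality \eqref{eq_small} is not part of the earlier statements, and it shortens the proofs of the next two theorems. For a double cover $\pi\colon X_0\to Y$ of a smooth surface we write $\pi_*\O_{X_0}/\O_Y=\O_Y(-L)$. If $p\neq2$, the branch divisor $R$ is linearly equivalent to $2L$.

\begin{theorem}[\cite{conti} Theorem 1.3 for $p>2$]
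\label{thm_severi}
Let $X$ be as in Theorem \ref{thm_factor}, in any characteristic. Then
\[
K_X^2\geq4\chi(\O_X)+4(q-2).
\]
Equality holds if and only if the canonical model of $X$ is a double cover $X_0\to Y$ of one of the following kinds:
\begin{enumerate}
\item[(a)] $q=2$, $Y$ is an Abelian surface and $L$ is ample;
\item[(b)] $q\geq3$, $Y=B\times E$ with $g(B)=q-1$ and $E$ elliptic, and $L\sim B\times\{0\}+E_1+\dots+E_d$, where the $E_i$ are fibres over $B$ and $d>7(q-2)$.
\end{enumerate}
In these cases $\Alb(X)\simeq\Alb(Y)$, $q'(X)=q$ and, if $p\neq2$, $R$ has at most negligible singularities. In case (b), $\Alb(X)$ is not simple.
\end{theorem}

\begin{theorem}[\cite{conti} Theorem 1.4]
\label{thm_gap}
Let $X$ be as in Theorem \ref{thm_factor} and let $p\neq2$.
\begin{enumerate}
\item If $\Delta(X)>4(q-2)$, then $\Delta(X)\geq8(q-2)$.
\item If $q=2$ and $\Delta(X)>0$, then $\Delta(X)\geq2$.
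\item Let $q\geq3$. Then $\Delta(X)=8(q-2)$ if and only if the canonical model of $X$ is a double cover of a surface $Y$ with a smooth isotrivial elliptic fibration over a curve of genus $q-1$, and its branch divisor $R$ has at most negligible singularities and satisfies $K_Y.R=8(q-2)$. In this case $\Alb(X)\simeq\Alb(Y)$ is not simple and $q'(X)=q$.
\end{enumerate}
\end{theorem}

For $p=2$, the inequality and the equality case of Theorem \ref{thm_severi} appear in \cite{conti} Theorem 8.4 under a condition on inseparable double covers, called $(*)$ there. We do not need that condition. We make no claim about Theorem \ref{thm_gap} for $p=2$, and we neither use nor reprove the refined inequality of \cite{conti} Theorem 1.2.

The proof in \cite{lz,gsz,conti} fibres a sequence of \'etale covers of $X$ over $\P^1$ and proves slope inequalities through Harder--Narasimhan filtrations. This produces involutions of the covers, which must then be shown to descend to $X$; in \cite{lz} this rests on a bound for automorphism groups. Inseparable maps are treated separately, and a theorem on fundamental groups excludes \'etale double covers from the equality cases. Over $\mathbb{C}$, Barja, Pardini and Stoppino \cite{bps20} gave another proof of the existence of the involution, through their theory of continuous rank functions and eventual maps. We replace these tools by three steps.

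\begin{itemize}
\item On one cover, induced by multiplication by $n$ on $\Alb(X)$, we restrict the complete linear systems $|K-iM|$ to a curve of $|M|$. Two telescoping sums show that the first non-birational system has a moving part $P$ with $P^2\leq6h^0(P)-20$.
\item For any such system with non-ruled image, Clifford's inequality forces the degree of the map to be two, and Castelnuovo's inequality bounds $K^2$ of the image. This gives \eqref{eq_small}, and hence $K_Y.L>0$ when $Y$ is of general type. The \'etale case and condition $(*)$ both disappear.
\item We take for $M$ the pull-back of $n$ times a very ample divisor. By the theorem of the square the systems $|K-iM|$ are Galois invariant, so their maps descend to $X$, whether separable or not.
\end{itemize}

Several ingredients come from earlier work. The covers are those of \cite{pardini}. The first sum is a form of Xiao's lemma \cite{xiao}, written with moving parts as in \cite{yz}. The second is a discrete form of the Castelnuovo type estimate of \cite{bps20}, and the idea of adding the two to reach $\frac92$ is due to Lu and Zuo. The same divisor $M$, and the remark that the Albanese morphism factors through such systems, occur in the study of rank functions and eventual maps (\cite{bps20}, \cite{jiang} Section 2). The numerical analysis of the double cover follows \cite{lz} Section 4 and \cite{conti}. From \cite{gsz} we quote only the existence of the canonical resolution for $p=2$. Apart from this, we assume only classical results on curves, surfaces and Abelian varieties.

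Section \ref{sec_pre} collects facts on elliptic surfaces, double covers and linear series. Section \ref{sec_ex} studies the covers that occur in the statements. Section \ref{sec_sub} contains the main estimate. Theorems \ref{thm_factor}, \ref{thm_severi} and \ref{thm_gap} are proved in Sections \ref{sec_factor}, \ref{sec_severi} and \ref{sec_gap}.

\paragraph{Notation and conventions}
Varieties are projective over $k$. Linear and numerical equivalence are written $\sim$ and $\equiv$. A double cover is a finite morphism of degree two from a normal surface, possibly inseparable. A map is called birational if it is birational onto its image. For every smooth surface $S$ we put $\Delta(S)=K_S^2-4\chi(\O_S)$, so that $K_S^2<\frac92\chi(\O_S)$ reads $2\Delta(S)<\chi(\O_S)$. If $U$ and $W$ are spaces of sections, or subspaces of a field, $UW$ is the span of the products and $U^2=UU$.

\section{Preliminaries}
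\label{sec_pre}

The facts in this section are known. We include the arguments that need care in positive characteristic.

\subsection{Abelian and elliptic surfaces}

Let $f\colon Y\to B$ be a relatively minimal elliptic fibration with general fibre $F$ and multiple fibres $n_iF_i$. The canonical bundle formula (\cite{badescu} Theorem 7.15) gives
\begin{equation}
\label{eq_cbf}
K_Y\equiv\bigl(2g(B)-2+\chi(\O_Y)+\varepsilon\bigr)F,\qquad \varepsilon=\tau+\sum a_i/n_i.
\end{equation}
Here $\tau$ is the length of the torsion of $R^1f_*\O_Y$, which is supported under multiple fibres. Moreover $a_i\geq0$, and $a_i=n_i-1$ if $\tau=0$. Thus $\varepsilon\geq0$, with equality exactly when there are no multiple fibres.

\begin{lemma}
\label{lem_ell}
Let $Y$ be a minimal surface with maximal Albanese dimension, not of general type, and let $q=q(Y)$. Then $K_Y^2=\chi(\O_Y)=0$ and $Y$ contains no rational curve. If $Y$ is not Abelian, it has an elliptic fibration $f\colon Y\to B$ with $g(B)=q-1$ such that:
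\begin{enumerate}
\item $K_Y\equiv(2(q-2)+\varepsilon)F\not\equiv0$, where $\varepsilon\geq0$ vanishes exactly when $f$ is smooth;
\item if a divisor $L$ has $L.F=1$, then $Y$ is a product $B\times E$ over $B$, in such a way that $L\sim B\times\{0\}+f^*N$ for a divisor $N$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Albanese morphism $a\colon Y\to A$ contracts rational curves, so $Y$ is neither ruled nor quasi-elliptic. By the classification of surfaces \cite{badescu}, if $\kappa(Y)=0$ then $Y$ is Abelian, because $q\geq2$. Otherwise $K_Y\not\equiv0$ and there is an elliptic fibration $f\colon Y\to B$.

The curve $a(F)$ is a translate of an elliptic curve $E'\subset A$. The map $Y\to A/E'$ contracts $F$, so it factors through $B$, and $g(B)\geq q-1$. The surjection $A\to\Jac(B)$ kills $E'$, so $g(B)=q-1$. Since all fibres are numerically equivalent, $a$ contracts none of them. Hence none consists of rational curves, and each is a multiple of a smooth curve of genus one. As $g(B)\geq1$, there are no rational curves on $Y$.

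The Euler number $c_2(Y)$ is the sum of the Euler numbers of the fibres and of wild ramification terms (\cite{cd} Proposition 5.1.6). The former vanish. So do the latter, because the Jacobian of the generic fibre is isogenous to the constant curve $E'$. Noether's formula gives $\chi(\O_Y)=0$, and (1) follows from \eqref{eq_cbf}.

If $L.F=1$, there are no multiple fibres and $f$ is smooth. Riemann--Roch on the generic fibre gives $L\sim\Gamma+f^*N$ for a section $\Gamma$. Take $\Gamma$ as zero section. Then $y\mapsto\bigl(f(y),a(y)-a(\Gamma(f(y)))\bigr)$ is an isogeny $Y\to B\times E'$ over $B$. The kernel of the dual isogeny is a flat family of finite subgroup schemes of $E'$. It is constant, since $E'$ has only finitely many subgroup schemes of a given order. So $Y\simeq B\times E$ for a quotient $E$ of $E'$, with $\Gamma=B\times\{0\}$.
\end{proof}

\subsection{Double covers}
\label{sub_double}

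Let $X\dashrightarrow Y$ be a map of degree two from a minimal surface of general type to a smooth surface, and let $\pi\colon X_0\to Y$ be the normalization of $Y$ in $k(X)$. Then $\pi$ is flat, and (\cite{cd} Section 0.1)
\begin{equation}
\label{eq_seq}
0\to\O_Y\to\pi_*\O_{X_0}\to\O_Y(-L)\to0,\qquad K_{X_0}=\pi^*(K_Y+L).
\end{equation}
Blow up a point of $Y$ lying under a singular point of the cover, normalize, and repeat. This canonical resolution ends with a smooth double cover $\widetilde X\to\widetilde Y$. Its associated divisor is $L-\sum m_i\mathcal{E}_i$, where the $\mathcal{E}_i$ are the total transforms of the exceptional curves and $m_i\geq1$ (\cite{bhpv} III.7 and V.22; \cite{gsz} Section 6 for $p=2$). For $p\neq2$ the singularities of $R$ are called negligible if all $m_i=1$.

The divisor $K_{\widetilde X}$ is the pull-back of $K_Y+L-\sum(m_i-1)\mathcal{E}_i$, and $X$ is the minimal model of $\widetilde X$. By Riemann--Roch,
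\begin{align}
\chi(\O_X)&=2\chi(\O_Y)+\tfrac12L.(K_Y+L)-\tfrac12\sum m_i(m_i-1),\label{eq_chi}\\
\Delta(X)\geq\Delta(\widetilde X)&=2\Delta(Y)+2K_Y.L+2\sum(m_i-1).\label{eq_delta}
\end{align}
Comparing \eqref{eq_seq} and \eqref{eq_chi}, we see that all $m_i=1$ exactly when $\chi(\O_X)=\chi(\O_{X_0})$, that is, when $X_0$ has rational singularities. We write $\psi\colon\widetilde X\to Y$ for the natural morphism.

\begin{lemma}
\label{lem_double}
With this notation:
\begin{enumerate}
\item if $X_0$ is the canonical model of $X$, then all $m_i=1$ and $\Delta(X)=2\Delta(Y)+2K_Y.L$;
\item if all $m_i=1$ and $Y$ contains no rational curve, then $X_0$ is the canonical model of $X$;
\item if $F$ is a fibre of an elliptic fibration of $Y$, then $L.F\geq1$;
\item if $2\Delta(X)<\chi(\O_X)$ and $2\Delta(Y)\geq\chi(\O_Y)$, then $L^2>7K_Y.L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The canonical model has only rational double points, and it has the same $K^2$ and $\chi$ as $X$.

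(2) The map $\psi$ contracts every rational curve, so $K_{\widetilde X}=\psi^*(K_Y+L)$ has degree zero on such curves. Hence $\widetilde X=X$, and $X\to X_0$ contracts exactly the $(-2)$-curves.

(3) We have $2L.F=K_{\widetilde X}.\psi^*F>0$, since $K_{\widetilde X}$ is big.

(4) By \eqref{eq_delta} and \eqref{eq_chi},
\[
4\Delta(Y)+4K_Y.L\leq2\Delta(X)<\chi(\O_X)\leq4\Delta(Y)+\tfrac12L.(K_Y+L).\qedhere
\]
\end{proof}

\subsection{Linear series on integral curves}

We shall work with integral curves that need not be smooth.

\begin{lemma}
\label{lem_bertini}
Let $\varphi\colon S\to\P^N$ be a morphism from a smooth surface, with two-dimensional image and with $d\varphi$ not identically zero. Then the pull-back of a general hyperplane is integral.
\end{lemma}

\begin{proof}
It is irreducible by Bertini's theorem (\cite{jouanolou} I.6.10). If $d\varphi_x\neq0$, the pull-back of some hyperplane through $\varphi(x)$ is smooth at $x$. Having a smooth point is an open condition, and an irreducible divisor with a smooth point is integral.
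\end{proof}

The usual proof of Castelnuovo's lemma relies on the general position theorem, which can fail for $p>0$. We use instead a special case of the linear Kneser theorem of \cite{hlx}, proved by Dyson's transform. Couvreur and Z\'emor \cite{cz} apply Kneser's theorem to linear series in a similar way.

\begin{lemma}
\label{lem_kneser}
Let $\Lambda/\Lambda_0$ be a field extension of finite degree $d$ without proper intermediate fields. Any two nonzero $\Lambda_0$-subspaces $U,W\subseteq\Lambda$ satisfy $\dim UW\geq\min\{d,\dim U+\dim W-1\}$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case $\dim W=1$ being clear. Let $\dim W>1$ and rescale so that $1\in W$. If $UW\subseteq U$, then $U$ is a vector space over $\Lambda_0[W]=\Lambda$, so $UW=\Lambda$. Otherwise choose $u\in U$ with $uW\not\subseteq U$, and put $U'=U+uW$ and $W'=W\cap u^{-1}U$. Then $1\in W'\subsetneq W$, $U'W'\subseteq UW$ and $\dim U'+\dim W'=\dim U+\dim W$, so the inductive hypothesis applies.
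\end{proof}

Recall also Hopf's inequality $\dim UW\geq\dim U+\dim W-1$, valid for nonzero spaces of sections of line bundles on any integral variety over $k$.

\begin{lemma}[Clifford, Castelnuovo]
\label{lem_curve}
Let $C$ be an integral curve on a smooth surface, $N$ a line bundle on $C$ of degree $d\leq2p_a(C)-2$, and $V\subseteq H^0(N)$ a subspace of dimension $r\geq1$.
\begin{enumerate}
\item We have $d\geq2r-2$ and $\dim V^2\geq2r-1$.
\item If $V$ is base point free and defines a birational map, then $\dim V^2\geq3r-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second inequality is Hopf's. If $h^1(N)=0$, then $r\leq d+1-p_a(C)\leq d/2$. Otherwise Hopf's inequality for $N$ and $\omega_C\otimes N^{-1}$ gives $h^0(N)+h^1(N)\leq p_a(C)+1$, and Riemann--Roch gives $2r\leq d+2$.

(2) By (1) we may assume $r\geq3$. The image $C'\subset\P^{r-1}$ of $C$ has degree $d$. Let $\Lambda_0$ be the function field of the dual projective space, and let $\ell\in V\otimes\Lambda_0$ be the generic linear form. The pairs $(x,H)$, with $H$ a hyperplane and $x\in C'\cap H$, form a projective bundle over $C'$, and a general $H$ is transverse to $C'$. So the zero scheme of $\ell$ on $C'_{\Lambda_0}$ is $\Spec\Lambda$ for a separable field extension $\Lambda/\Lambda_0$ of degree $d$.

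The triples $(x,y,H)$ with $x\neq y$ in $C'\cap H$ form a projective bundle over an open subset of $C'\times C'$, hence an irreducible variety. So the Galois group acts doubly transitively on the $d$ points, and $\Lambda/\Lambda_0$ has no proper intermediate fields.

Trivialize $\O(1)$ on $\Spec\Lambda$. The restriction $V\otimes\Lambda_0\to\Lambda$ has kernel $\Lambda_0\ell$, so its image $U$ has dimension $r-1$. The surjection $V^2\otimes\Lambda_0\to U^2$ kills $\ell\cdot(V\otimes\Lambda_0)$. By Lemma \ref{lem_kneser} and (1),
\[
\dim V^2\geq r+\min\{d,2r-3\}=3r-3.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem_p2}
A minimal surface of general type $S$ with $p_g>0$ satisfies $h^0(2K_S)\leq K_S^2+p_g+1$. Consequently $K_S^2\geq p_g-2$ for every minimal surface of general type.
\end{lemma}

\begin{proof}
A divisor $D\in|K_S|$ is nef and big, hence $1$-connected by the Hodge index theorem, so $h^0(\O_D)=1$ (\cite{bhpv} II.12). Thus $h^0(\omega_D)=p_a(D)=K_S^2+1$. Now use the sequence $0\to\omega_S\to\omega_S^2\to\omega_D\to0$. The last assertion follows from $h^0(2K_S)\geq2p_g-1$.
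\end{proof}

\section{Examples}
\label{sec_ex}

The two lines $\Delta=4(q-2)$ and $\Delta=8(q-2)$ are reached as follows.

\begin{example}[\cite{conti} Examples 3.1 and 3.2]
Let $p\neq2$ and $Y=B\times E$, with $g(B)=q-1\geq2$ and $E$ elliptic. Take $e\in\{1,2\}$ and $d>7(q-2)$, and let $R$ be the union of $2e$ distinct copies of $B$ and $2d$ distinct copies of $E$. A double cover branched over $R$ is the canonical model of a surface $X$ with $\chi(\O_X)=e(q-2+d)$ and $\Delta(X)=4e(q-2)<\frac12\chi(\O_X)$. The K\"unneth formula gives $q(X)=q$.
\end{example}

The next proposition proves the ``if'' parts of Theorems \ref{thm_severi} and \ref{thm_gap}(3), together with their assertions on $\Alb(X)$ and $q'(X)$.

\begin{proposition}
\label{prop_if}
Let $X$ be as in Theorem \ref{thm_factor}, and let its canonical model be a double cover $\pi\colon X_0\to Y$. Assume either that $Y$ is Abelian and $q=2$, or that $Y$ has a smooth elliptic fibration $f\colon Y\to B$ with $g(B)=q-1$, which is a product if $p=2$. Then
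\[
\Delta(X)=2K_Y.L,\qquad q'(X)=q,\qquad \Alb(X)\simeq\Alb(Y).
\]
In the elliptic case $\Delta(X)=4(q-2)L.F$ and $\Alb(X)$ is not simple.
\end{proposition}

\begin{proof}
We have $K_Y^2=c_2(Y)=0$, so $\chi(\O_Y)=0$. The values of $\Delta(X)$ and the inequality $L^2>0$ follow from Lemma \ref{lem_double} and \eqref{eq_cbf}. In the elliptic case $\Jac(B)$ is a nonzero quotient of $\Alb(X)$ of smaller dimension.

We claim that $h^1(\O_Y)\leq q$ and $h^1(-L)=0$. If $Y$ is Abelian this holds because $L$ is ample. In the elliptic case $R^1f_*\O_Y$ is a line bundle of degree $-\chi(\O_Y)=0$, so $h^1(\O_Y)\leq g(B)+1=q$. Since $e=L.F>0$, we have $H^1(-L)=H^0(R^1f_*\O_Y(-L))$, and it suffices to show that this vanishes after a finite base change. We may therefore assume $L\sim e\Gamma+f^*N$ for a section $\Gamma$. Then $\Gamma^2=0$ by adjunction, so $\deg N>0$. The sequences
\[
0\to\O_Y(-(i+1)\Gamma)\to\O_Y(-i\Gamma)\to\O_\Gamma(-i\Gamma)\to0
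\]
show that $R^1f_*\O_Y(-e\Gamma)$ is an iterated extension of line bundles of degree zero. Its twist by $-N$ has no sections, which proves the claim.

For $\alpha\in\Pic^0(Y)$ we have $h^0(\alpha-L)=0$. By \eqref{eq_seq} and the claim, the homomorphism $\pi^*\colon\Pic^0(Y)\to\Pic^0(X_0)=\Pic^0(X)$ is then injective on points and bijective on tangent spaces. In particular $q\leq q'(X)=h^1(\O_Y)\leq q$. Thus $\pi^*$ is a closed immersion into an Abelian variety of dimension $q$.

Finally, $\dim\Pic^0(Y)\geq q$. This is clear if $Y$ is Abelian or a product. If $p\neq2$, the norm $\Pic^0(X_0)\to\Pic^0(Y)$ is bijective on tangent spaces, because its composition with $\pi^*$ is multiplication by $2$; so it has finite kernel. Hence $\pi^*$ is an isomorphism, and so is its dual.
\end{proof}

\section{Subcanonical linear systems}
\label{sec_sub}

This section contains the main estimate. The Albanese morphism plays no role in it.

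\begin{proposition}
\label{prop_main}
Let $S$ be a minimal surface of general type with canonical divisor $K$. Let $|M|$ be a base point free linear system with $M^2>0$, whose general member is integral of arithmetic genus $g$. Suppose that
\begin{equation}
\label{eq_hyp}
2K^2+36g\leq9p_g.
\end{equation}
Then there is $j\geq1$ such that $|K-(j+1)M|\neq\emptyset$, the map given by $|K-jM|$ is not birational, and the moving part $P$ of $|K-jM|$ satisfies
\[
P^2\leq K^2,\qquad P^2\leq6h^0(P)-20.
\]
\end{proposition}

\begin{proof}
Put $h_i=h^0(K-iM)$, and let $m$ be the largest index with $h_m>0$. Since $M$ is nef, $m\leq mM^2\leq K.M\leq2g-2$. For $0\leq i\leq m$ let $P_i$ be the moving part of $|K-iM|$ and $\varphi_i$ the associated map. The $P_i$ are nef, so $P_i^2\leq K^2$. Since $|M|$ has no fixed part, the fixed part of $|K-(i-1)M|$ is contained in that of $|K-iM|$. Hence
\begin{equation}
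\label{eq_chain}
|P_{i-1}-P_i-M|\neq\emptyset\qquad(1\leq i\leq m).
\end{equation}

Choose a general $C\in|M|$. It is integral, it lies in none of the fixed parts, and it avoids the finitely many base points of the $|P_i|$. Moreover $\varphi_i|_C$ is birational whenever $\varphi_i$ is. Let $V_i$ be the image of $H^0(P_i)$ in $H^0(P_i|_C)$, a base point free space, and put
\[
r_i=\dim V_i=h_i-h_{i+1},\qquad d_i=P_i.C,\qquad s_i=\dim V_i^2.
\]
As $d_i\leq K.M\leq2g-2$, Lemma \ref{lem_curve} gives
\begin{equation}
\label{eq_bounds}
d_i\geq2r_i-2,\qquad s_i\geq2r_i-1,\qquad s_i\geq3r_i-3\ \text{ if $\varphi_i$ is birational}.
\end{equation}
In particular $r_i\leq g$. So $h_1\geq p_g-g>0$ and $m\geq1$.

For $1\leq i\leq m$ we have
\begin{align}
P_{i-1}^2-P_i^2&\geq M.(P_{i-1}+P_i)\geq2d_i,\label{eq_step1}\\
h^0(2P_{i-1})-h^0(2P_i)&\geq h^0(2P_i+2M)-h^0(2P_i)\geq2s_i.\label{eq_step2}
\end{align}
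All but the last of these inequalities follow from \eqref{eq_chain} and nefness. For the last one, take $u\in H^0(M)$ with $u|_C\neq0$. For $e=1,2$, the restriction of $H^0(2P_i+eM)$ to $C$ has kernel $H^0(2P_i+(e-1)M)$, and its image contains $u^eV_i^2$.

Let $j$ be the first index in $\{1,\dots,m\}$ for which $\varphi_j$ is not birational, or $j=m$ if there is none. Note that $\sum_{1\leq i<j}r_i=h_1-h_j$ and $\sum_{i\geq j}r_i=h_j$. Sum \eqref{eq_step1} over $i\leq j$ and \eqref{eq_step2} over $i\leq m$. By \eqref{eq_bounds} and Lemma \ref{lem_p2},
\begin{align*}
K^2\geq P_0^2&\geq P_j^2+4(h_1-h_j)-4m,\\
K^2+p_g\geq h^0(2P_0)-h^0(2P_m)&\geq6(h_1-h_j)+4h_j-6m.
\end{align*}
Add these, and use $h_1\geq p_g-g$, $m\leq2g-2$ and \eqref{eq_hyp}:
\[
P_j^2\leq6h_j+2K^2-9p_g+30g-20\leq6(h_j-g)-20.
\]
Since $P_j^2\geq0$, we get $h_j>g\geq r_j$, that is, $h_{j+1}>0$. Thus $j<m$, and $\varphi_j$ is not birational.
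\end{proof}

The classical bounds of Castelnuovo and Beauville \cite{beauville} on the degree of a surface now determine the map. We give the argument in arbitrary characteristic.

\begin{lemma}
\label{lem_degree}
Let $|P|$ be a linear system without fixed part on a smooth surface, with $P^2\leq6h^0(P)-20$. Assume that its map $\varphi$ is not birational and that the image $\Sigma$ is a surface which is not birationally ruled. Then $\deg\varphi=2$, and the minimal model $T_0$ of $\Sigma$ satisfies $2K_{T_0}^2<P^2$.
\end{lemma}

\begin{proof}
Put $h=h^0(P)$. Let $T\to\Sigma$ be a resolution, and let $D\subset T$ be the pull-back of a general hyperplane. It is integral by Lemma \ref{lem_bertini}, and $(\deg\varphi)D^2\leq P^2$. The pull-back $N$ of $K_{T_0}$ to $T$ is nef and $K_T-N$ is effective, so $K_T.D\geq N.D\geq0$. Hence $D^2\leq2p_a(D)-2$.

The linear forms restrict to a space of dimension $h-1$ on $D$, which is base point free and defines a birational map. Lemma \ref{lem_curve} gives
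\[
D^2\geq2h-4,\qquad h^0(\O_D(2D))\geq3h-6.
\]
The first inequality excludes $\deg\varphi\geq3$. So $\deg\varphi=2$ and $D^2\leq3h-10$.

If $K_T.D\geq D^2$, then $\O_D(2D)$ has degree at most $2p_a(D)-2$. Lemma \ref{lem_curve}(1) would then give $D^2\geq3h-7$, a contradiction. Therefore $0\leq N.D<D^2$, and the Hodge index theorem yields
\[
K_{T_0}^2=N^2\leq\frac{(N.D)^2}{D^2}<D^2\leq\tfrac12P^2.\qedhere
\]
\end{proof}

\section{A factor of degree two of the Albanese morphism}
\label{sec_factor}

\begin{proof}[Proof of Theorem \ref{thm_factor}]
Let $a\colon X\to A$ be the Albanese morphism, $H$ a very ample divisor on $A$, and $n$ a positive integer invertible in $k$. Let $\nu\colon S\to X$ be the pull-back of the multiplication map $[n]\colon A\to A$, and $b\colon S\to A$ the other projection, so that $a\circ\nu=[n]\circ b$. The map $\nu$ is \'etale and Galois with group $G=A[n]$, of order $n^{2q}$. The surface $S$ is connected, because $\Pic^0(A)\to\Pic^0(X)$ is injective, and it is minimal of general type.

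Put $M=b^*(nH)$. Pull-back of global $1$-forms by $a$ is injective \cite{igusa}, so $da\neq0$ and hence $db\neq0$. By Lemma \ref{lem_bertini} the general member of $|M|$ is integral. Since $[n]^*H\equiv n^2H$, we have $nM\equiv\nu^*a^*H$. The arithmetic genus $g$ of $M$ therefore satisfies
\[
2g-2=n^{2q-1}K_X.a^*H+n^{2q-2}(a^*H)^2.
\]
On the other hand, $p_g(S)\geq\chi(\O_S)-1$ gives
\[
9p_g(S)-2K_S^2\geq n^{2q}\bigl(9\chi(\O_X)-2K_X^2\bigr)-9\geq n^{2q}-9.
\]
Fix $n$ so large that \eqref{eq_hyp} holds. Let $j$ be given by Proposition \ref{prop_main}, and let $\varphi\colon S\dashrightarrow\Sigma$ be the map of $|K_S-jM|$ onto its image.

Since $|K_S-(j+1)M|\neq\emptyset$, every ratio of sections of $M$ is a ratio of sections of $K_S-jM$. So $b$ factors through $\varphi$, and $\Sigma$ is a surface which is not birationally ruled. By Lemma \ref{lem_degree}, $\varphi$ has degree two, and the minimal model $T_0$ of $\Sigma$ satisfies $2K_{T_0}^2<K_S^2$.

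By the theorem of the square, $t_x^*(nH)\sim nH$ for every $x\in A[n]$. Thus the linear equivalence class of $K_S-jM$ is $G$-invariant, and so is the subfield $k(\Sigma)\subset k(S)$. As $K_{T_0}$ is nef, $G$ acts on $T_0$ by automorphisms. The rational map $T_0\dashrightarrow A$ is a morphism, and it is equivariant for the action of $G$ on $A$ by translations. So $G$ acts freely on $T_0$.

The quotient $Y=T_0/G$ is then smooth with $K_Y$ nef, and
\[
2K_Y^2=2n^{-2q}K_{T_0}^2<n^{-2q}K_S^2=K_X^2.
\]
Dividing $S\dashrightarrow T_0\to A$ by $G$, we obtain a factorization $X\dashrightarrow Y\to A$ of $a$ whose first map has degree two.
\end{proof}

\begin{remark}
The statement in \cite{conti} asks for a morphism of degree two onto a normal surface. If $k(X)/k(Y)$ is separable, take the quotient of $X$ by the covering involution, which is regular because $X$ is minimal. Otherwise take the normal surface with the same underlying space as $X$ and structure sheaf $\O_X\cap k(Y)$.
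\end{remark}

\section{The Severi type inequality}
\label{sec_severi}

From now on $X\dashrightarrow Y$ is a map given by Theorem \ref{thm_factor}, and we use the notation of Section \ref{sub_double}. The identity of $\Alb(X)$ factors through the surjection $\Alb(X)\to\Alb(Y)$. Hence $Y$ has maximal Albanese dimension and $q(Y)=q$.

\begin{proposition}
\label{prop_ineq}
We have $\Delta(X)\geq4(q-2)$. If $Y$ is of general type, then $\Delta(X)\geq8(q-2)+2$.
\end{proposition}

\begin{proof}
We use induction on $K_X^2$. Suppose first that $Y$ is not of general type. By Lemma \ref{lem_ell} and \eqref{eq_delta},
\begin{equation}
\label{eq_special}
\Delta(X)\geq2K_Y.L+2\sum(m_i-1).
\end{equation}
If $Y$ is Abelian, then $2K_Y.L=0=4(q-2)$. Otherwise Lemmas \ref{lem_ell}(1) and \ref{lem_double}(3) give
\begin{equation}
\label{eq_kl}
2K_Y.L=\bigl(4(q-2)+2\varepsilon\bigr)L.F\geq4(q-2),\qquad K_Y.L>0.
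\end{equation}

Now let $Y$ be of general type, and let $\rho\colon\widetilde X\to X$ be the contraction. The divisors $\psi^*K_Y$ and $\rho^*K_X$ are nef. By the Hodge index theorem and \eqref{eq_small},
\[
2K_Y.(K_Y+L)=\psi^*K_Y.K_{\widetilde X}\geq\psi^*K_Y.\rho^*K_X\geq\sqrt{2K_Y^2\,K_X^2}>2K_Y^2.
\]
Hence $K_Y.L\geq1$. If $K_Y^2<\frac92\chi(\O_Y)$, then $\Delta(Y)\geq4(q-2)$ by induction, and \eqref{eq_delta} gives $\Delta(X)\geq8(q-2)+2$.

If $K_Y^2\geq\frac92\chi(\O_Y)$, Lemma \ref{lem_double}(4) and the Hodge index theorem give $(K_Y.L)^2\geq K_Y^2L^2>7K_Y^2(K_Y.L)$, so $K_Y.L\geq7K_Y^2+1$. By Lemma \ref{lem_p2}, $K_Y^2\geq p_g(Y)-2\geq\chi(\O_Y)+q-3$. Then \eqref{eq_delta} gives
\[
\Delta(X)\geq8K_Y^2+8\bigl(K_Y^2-\chi(\O_Y)\bigr)+2\geq8(q-2)+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_severi}]
By Propositions \ref{prop_ineq} and \ref{prop_if} and Lemma \ref{lem_double}(1), it remains to show that $\Delta(X)=4(q-2)$ implies (a) or (b). In this case $Y$ is not of general type. By \eqref{eq_special}, all $m_i=1$ and $2K_Y.L=4(q-2)$. So $X_0$ is the canonical model of $X$, by Lemmas \ref{lem_ell} and \ref{lem_double}(2).

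If $q=2$, then $K_Y.L=0$, so $Y$ is Abelian by \eqref{eq_kl}. The divisor $L$ is ample because $\pi^*L=K_{X_0}$ is.

If $q\geq3$, then \eqref{eq_kl} gives $L.F=1$. By Lemma \ref{lem_ell}(2), $Y=B\times E$ and $L\sim B\times\{0\}+f^*N$. Put $d=\deg N$. Lemma \ref{lem_double}(4) gives $2d=L^2>14(q-2)$. In particular $d\geq g(B)$, so $N$ is linearly equivalent to an effective divisor, and (b) holds.
\end{proof}

\section{The gap in characteristic different from two}
\label{sec_gap}

We keep the notation of Section \ref{sec_severi} and assume $p\neq2$.

\begin{lemma}
\label{lem_one}
If $\kappa(Y)=1$ and $L.F=1$, then $\Delta(X)=4(q-2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_ell}(2), $f$ is smooth. The branch divisor $R$ is reduced and $R.F=2$. At a singular point of $R$ choose formal coordinates $u,z$, with $u$ a parameter on $B$. By Weierstrass preparation, $R$ has equation $w=0$ or $uw=0$, where $w$ is a Weierstrass polynomial in $z$ of degree at most two. After completing the square and rescaling, the cover has one of the equations
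\[
t^2=uz,\qquad t^2=z^2-u^l,\qquad t^2=u(z^2-u^l).
\]
These singularities are rational double points, of type $A$ or $D$, so all $m_i=1$. Parts (2) and (1) of Lemma \ref{lem_double} give $\Delta(X)=2K_Y.L=4(q-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Let $q=2$. Then (1) is trivial. If $\Delta(X)<2$, then $Y$ is not of general type by Proposition \ref{prop_ineq}, and \eqref{eq_special} gives $K_Y.L=0$ and $m_i=1$ for all $i$. Parts (2) and (1) of Lemma \ref{lem_double} give $\Delta(X)=0$. This proves (2).

Let $q\geq3$, and suppose $4(q-2)<\Delta(X)\leq8(q-2)$. By Proposition \ref{prop_ineq} we have $\kappa(Y)=1$, and by Lemma \ref{lem_one} we have $L.F\geq2$. From \eqref{eq_special} and \eqref{eq_kl},
\[
8(q-2)\geq\Delta(X)\geq\bigl(4(q-2)+2\varepsilon\bigr)L.F+2\sum(m_i-1)\geq8(q-2).
\]
So equality holds throughout, which proves (1). It also gives $\varepsilon=0$, $m_i=1$ for all $i$, and $K_Y.R=2K_Y.L=8(q-2)$. Thus $f$ is smooth, $R$ has at most negligible singularities, and $X_0$ is the canonical model of $X$. The $j$-invariant of the fibres is a regular function on the complete curve $B$, so $f$ is isotrivial. This proves the ``only if'' part of (3). The rest of (3) is Proposition \ref{prop_if}.
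\end{proof}

\end{document}
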